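\documentclass[12pt]{amsart}
\usepackage{url,cite,hyperref,amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{Hilbert-Schmidt stability is not a commensurability invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Hilbert-Schmidt stability (HS-stability) passes neither to finite index subgroups nor to finite index overgroups. We construct a finitely generated, residually finite, solvable group that is HS-stable, together with a subgroup of index two and an overgroup of index two that are not even flexibly HS-stable. The same three groups have the same pattern with respect to permutation stability. We deduce that HS-stability is not preserved by split extensions with finite kernel. Finally, we answer a question of Levit and Vigdorovich by exhibiting an automorphism of a compact abelian group that has dense periodic measures while its square does not.
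\end{abstract}
\maketitle

\section{Introduction}

Two unitary matrices that almost commute in the normalized Hilbert-Schmidt norm are close, in that norm, to two commuting unitaries \cite{Glebsky}. The same is true for permutations and the normalized Hamming distance \cite{AP}. Both facts concern the group $\Z^2$, and they lead to two notions that make sense for every group.

\medskip

{\it A group is HS-stable if its approximate unitary representations are close to true ones. It is permutation stable if its approximate actions on finite sets are close to true ones.}\footnote{The precise definitions are in Section \ref{sec:prelim}.}

\medskip

Many of the basic examples stay stable after a finite extension. Virtually abelian groups \cite{HS}, finitely generated virtually nilpotent groups \cite{LV} and virtually free groups \cite{GS} are HS-stable. Virtually polycyclic groups \cite{BLT} and virtually free groups \cite{LaL} are permutation stable. In each case the word ``virtually'' is earned by an argument that is special to the class, and no general principle has been available.

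The behavior of HS-stability under several other constructions is understood. Eckhardt and Shulman showed that it passes to quotients by finite central subgroups, though not by infinite ones \cite[Proposition 5.1, Corollary 5.12]{ES}. Eckhardt showed that it can be lost in a normal subgroup of infinite index \cite{E}. To our knowledge both halves of the following question have remained open, for amenable groups as well as in general.

\begin{question}[Commensurability]\label{q:comm}
Let $H$ be a finite index subgroup of a finitely generated group $G$. If one of the two groups is HS-stable, must the other be HS-stable?
\end{question}

For amenable groups there is some evidence for a positive answer. The weaker property of very flexible HS-stability is equivalent to maximal almost periodicity \cite[Corollary 6.6]{ES}, and so it is a commensurability invariant. More evidence comes from dynamics. An action on a compact space has \textbf{dense periodic measures} if the finitely supported invariant probability measures are weak*-dense among all invariant probability measures. This property and stability are tied together as follows \cite[Corollary 5.19]{ES}; see also \cite{LV}.

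\medskip

{\it If $A$ is a countable abelian group, then $A\rtimes\Z$ is HS-stable exactly when the dual action on $\widehat A$ has dense periodic measures.}

\medskip

\noindent Levit and Vigdorovich proved that density of periodic measures passes from a finite index subgroup to the whole acting group, and they asked about the other direction.

\begin{question}[{\cite[Question 1]{LV}}]\label{q:LV}
If an action has dense periodic measures, does the same hold for its restriction to a subgroup of finite index?
\end{question}

We answer both questions in the negative. Section \ref{sec:prelim} collects the criteria for stability that we use, and Section \ref{sec:obstruction} isolates an obstruction. In Section \ref{sec:example} we prove our main result.

\bigskip

{\bf Theorem \ref{thm:main}.} Let $F$ be a non-trivial finite group. There is a finitely generated, residually finite, solvable group $G$, with a subgroup $G_0$ of index two and an action of $F$ by automorphisms, such that
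\begin{enumerate}
\item $G$ is HS-stable and permutation stable,
\item $G_0$ is neither HS-stable nor permutation stable,
\item $G\rtimes F$ is neither HS-stable nor permutation stable.
\end{enumerate}

\bigskip

With $F=\Z/2\Z$ we get a chain $G_0<G<G\rtimes F$, with both indices equal to two, in which only the middle group is stable. Two consequences follow quickly.

\bigskip

{\bf Corollary \ref{cor:flex}.} Flexible HS-stability passes neither to subgroups nor to overgroups of index two.

\bigskip

{\bf Corollary \ref{cor:kernel}.} There is a finitely generated HS-stable group $G$ and a semidirect product $\Z/3\Z\rtimes G$ that is not HS-stable.

\bigskip

The proof of Theorem \ref{thm:main} is built on the method of \cite[Section 5]{ES}. There a character of a semidirect product with $\Z$ is either periodic, and then it is essentially finite dimensional, or it vanishes off the base group. In the second case one approximates it by closing long orbit segments into periodic orbits. Our new ingredient is a system whose orbit segments can be closed in only one way, namely by retracing them. Its points record what a walker on $\Z$ sees of an aperiodic landscape, together with an element of $F$ chosen at every turn. Any finite walk can be followed by its reversal. This closing procedure is compatible with the infinite dihedral group, and it makes $G$ stable. It cannot imitate a walker who always moves right, which is why $G_0$ is unstable. It also forces turns, at which the $F$-symmetry is broken, and this is why $G\rtimes F$ is unstable.

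Several other ingredients have precedents. Closing up a long interval is also how lamplighter groups are handled in \cite{LL,LV}. Deducing instability from the indicator function of a normal subgroup goes back to \cite{BLT} and \cite{E}. Our subshift is a topological relative of the random walk in random scenery \cite{Kalikow}, and our groups are in the tradition of Hall's examples of modules over wreath products \cite{Hall}.

Section \ref{sec:dpm} answers Question \ref{q:LV} for automorphisms of compact abelian groups, which is the main setting of \cite{LV}.

\bigskip

{\bf Theorem \ref{thm:dpm}.} There is a countable abelian group $A$ with an automorphism $\alpha$ such that $\widehat\alpha$ has dense periodic measures and $\widehat\alpha^2$ does not. Consequently the metabelian group $A\rtimes_\alpha\Z$ is HS-stable and its subgroup $A\rtimes_\alpha 2\Z$ is not.

\bigskip

None of our examples is finitely presented, and we do not settle Question \ref{q:comm} for finitely presented groups.

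\section{Preliminaries}\label{sec:prelim}

\subsection{Group preliminaries}
All groups are countable, and $e$ denotes the identity. We write $\tr$ for the normalized trace on matrices and put $\|T\|_2=\tr(T^*T)^{1/2}$. A group $G$ is \textbf{HS-stable} if, whenever maps $\phi_n:G\to\mathcal U(k_n)$ satisfy
\[
\|\phi_n(gh)-\phi_n(g)\phi_n(h)\|_2\to0\quad\text{for all }g,h\in G,
\]
there are homomorphisms $\pi_n:G\to\mathcal U(k_n)$ with $\|\phi_n(g)-\pi_n(g)\|_2\to0$ for all $g\in G$. Using symmetric groups and the normalized Hamming distance instead gives the definition of \textbf{permutation stability}.

A \textbf{trace} on $G$ is a conjugation invariant positive definite function $\tau$ with $\tau(e)=1$. The extreme traces are the \textbf{characters}, and every trace is the barycenter of a probability measure on the characters. The set $\ker\tau=\{g:\tau(g)=1\}$ is a normal subgroup, and $\tau$ is constant on its cosets. We call a trace \textbf{approximable} if it is a pointwise limit of traces $\tr\circ\pi$, where $\pi$ is a finite dimensional unitary representation. The approximable traces form a closed convex set.

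\begin{theorem}[Hadwin and Shulman \cite{HS}; see {\cite[Theorem 2.1]{ES}}]\label{thm:HS}
An amenable group is HS-stable if and only if all of its traces are approximable, and this holds if and only if all of its characters are approximable.
\end{theorem}

We also use the fact that every trace on a virtually abelian group is approximable \cite[Theorems 4 and 5]{HS}.

An \textbf{invariant random subgroup} (IRS) of $G$ is a conjugation invariant probability measure on the compact space of subgroups of $G$. It is \textbf{co-sofic} if it is a weak* limit of IRSs that are concentrated on subgroups of finite index.

\begin{theorem}[Becker, Lubotzky and Thom \cite{BLT}]\label{thm:BLT}
A finitely generated amenable group is permutation stable if and only if all of its IRSs are co-sofic.
\end{theorem}

The co-sofic IRSs form a closed convex set, so it is enough to check the ergodic ones. An IRS $\mu$ defines a trace
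\[
\tau_\mu(g)=\mu(\{K:g\in K\}),
\]
which depends continuously on $\mu$. If $\mu$ is uniform on the conjugates of a finite index subgroup $K$, then $\tau_\mu$ is the normalized trace of the representation on $\ell^2(G/K)$. Hence, for finitely generated $G$, the trace of a co-sofic IRS is approximable. Applying this to the point mass at a normal subgroup gives the following.

\begin{lemma}\label{lem:normal}
Let $G$ be finitely generated and amenable. If the indicator function $1_N$ of some normal subgroup $N$ is not approximable, then $G$ is neither HS-stable nor permutation stable.
\end{lemma}

\subsection{Operator algebraic preliminaries}
Let $\tau$ be a trace on $G$ and let $\pi_\tau$ be its GNS representation. Then $\tau$ extends to a normal trace on $\pi_\tau(G)''$, and this algebra is a factor exactly when $\tau$ is a character.

If $A\lhd G$ is abelian, then $G$ acts on $\widehat A$ by $(g\xi)(a)=\xi(g^{-1}ag)$. We write $\Fix(g)$ for the set of points of $\widehat A$ fixed by $g$. The \textbf{spectral measure} of $\tau$ on $\widehat A$ is the probability measure whose Fourier transform is $\tau|_A$. The next lemma is standard. It is the form in which we use the alternative between periodic and essentially free actions from \cite[Lemma 5.18, Corollary 5.19]{ES}.

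\begin{lemma}\label{lem:spectral}
The spectral measure $\nu$ is $G$-invariant, and
\[
|\tau(g)|\le\nu(\Fix(g))\quad\text{for all }g\in G.
\]
If $\tau$ is a character, then $\nu$ is ergodic. In that case, if $\nu$ has an atom, then $A\cap\ker\tau$ is the annihilator of a finite subset of $\widehat A$.
\end{lemma}

\begin{proof}
Let $P$ be the projection valued measure of $\pi_\tau|_A$. Then $\nu=\tau\circ P$ and $\pi_\tau(g)P(E)\pi_\tau(g)^*=P(gE)$, so $\nu$ is invariant.

The complement of $\Fix(g)$ is a countable disjoint union of Borel sets $E$ with $gE\cap E=\emptyset$. For each of them
\[
\tau(\pi_\tau(g)P(E))=\tau(P(E)\pi_\tau(g)P(E))=\tau(P(E)P(gE)\pi_\tau(g))=0.
\]
Hence $\tau(g)=\tau(\pi_\tau(g)P(\Fix(g)))$, which gives the inequality.

An invariant Borel set $E$ gives a central projection $P(E)$, so $\nu$ is ergodic when $\tau$ is a character. An ergodic probability measure with an atom is uniform on a finite orbit, and then $\tau(a)=1$ exactly when $a$ annihilates that orbit.
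\end{proof}

\section{An obstruction to stability}\label{sec:obstruction}

Both unstable groups in Theorem \ref{thm:main} fail for the same reason. If $M$ is a vector space over $\F_3$, we identify $\widehat M$ with $\operatorname{Hom}(M,\F_3)$ through the pairing $\exp(2\pi i\,\xi(m)/3)$.

\begin{proposition}\label{prop:obstruction}
Let a group $W$ act linearly on an $\F_3$-vector space $M$, and assume that $M\rtimes W$ is finitely generated and amenable. Suppose that some $\gamma\in W$ satisfies the following two conditions.
\begin{enumerate}
\item[(i)] $\gamma$ acts trivially on a non-zero quotient $W$-module $\overline M$ of $M$.
\item[(ii)] $\gamma$ fixes at most half of the points of each finite $W$-orbit in $\widehat M\setminus\{0\}$.
\end{enumerate}
Then $M\rtimes W$ is neither HS-stable nor permutation stable.
\end{proposition}

\begin{proof}
Let $\tau$ be the normalized trace of a finite dimensional representation, let $\nu$ be its spectral measure on $\widehat M$, and put $q=1-\nu(\{0\})$. Since $\nu$ is invariant and finitely supported, (ii) and Lemma \ref{lem:spectral} give $|\tau(\gamma)|\le1-q/2$. A cube root of unity has real part at least $-1/2$, so $1-\operatorname{Re}\tau(m)\le3q/2$ for all $m\in M$. Therefore
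\begin{equation}\label{eq:gap}
1-\operatorname{Re}\tau(m)\le3\bigl(1-\operatorname{Re}\tau(\gamma)\bigr)\quad\text{for all }m\in M.
\end{equation}
By continuity (\ref{eq:gap}) holds for every approximable trace.

Let $N$ be the kernel of the homomorphism $M\rtimes W\to\overline M\rtimes\Aut(\overline M)$. By (i) it contains $\gamma$ and omits some $m\in M$. Thus $1_N$ violates (\ref{eq:gap}), and Lemma \ref{lem:normal} applies.
\end{proof}

\section{A stable group between two unstable groups}\label{sec:example}

Throughout this section $F$ is a non-trivial finite group. We also fix a non-empty, closed, shift invariant set $Y\subseteq\{0,1\}^\Z$ that has no periodic points, for example a Sturmian subshift. All intervals are intervals of integers.

\subsection{Topological dynamic preliminaries}
A \textbf{walk} is a map $w:\Z\to\Z$ with $|w(i+1)-w(i)|=1$ for all $i$. It \textbf{turns} at $i$ if $w(i-1)=w(i+1)$. Our alphabet is
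\[
\Sigma=\Z/4\Z\times\{0,1\}\times(F\sqcup\{*\}),
\]
and we call the third coordinate of a letter its \textbf{label}.

\begin{definition}\label{def:X}
Let $X\subseteq\Sigma^\Z$ consist of all sequences of the form
\[
x_i=\bigl(w(i)\bmod4,\ y_{w(i)},\ \ell_i\bigr),
\]
where $w$ is a walk, $y\in Y$, and $\ell_i\in F$ if $w$ turns at $i$ while $\ell_i=*$ otherwise.
\end{definition}

Translating $w$ by a multiple of $4$, and shifting $y$ to match, does not change $x$. So we may require $0\le w(0)\le3$. The set of such data $(w,y,\ell)$ is compact, and hence $X$ is compact. The steps $w(i+1)-w(i)$ can be read off from the first coordinates of $x$.

Let $D$ be the infinite dihedral group of all maps $i\mapsto\pm i+k$ of $\Z$, and let $t\in D$ be the translation $i\mapsto i+1$. The group $D$ acts on $X$ by $(dx)_i=x_{d^{-1}(i)}$. The group $F$ acts on $\Sigma$ by multiplying labels on the left and fixing the label $*$, and it acts on $X$ letter by letter. These two actions commute. We call a point of $X$ \textbf{periodic} if it is fixed by a non-trivial power of $t$.

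\begin{lemma}\label{lem:drift}
Suppose that $x\in X$ and $t^kx=x$ with $k\ge1$. Then exactly half of any $k$ consecutive steps of $x$ are equal to $+1$. Moreover $fx\ne x$ for every $f\in F\setminus\{e\}$.
\end{lemma}

\begin{proof}
Let $w$ and $y$ be as in Definition \ref{def:X}. The steps are $k$-periodic, so there is an integer $a$ with $w(i+k)=w(i)+a$ for all $i$. If $a\ne0$, then $w$ is onto. The second coordinates of $x$ then show that $y_{j+a}=y_j$ for all $j$, which is impossible in $Y$. So $a=0$, and this is the first claim. In particular $w$ turns somewhere, and the label there is moved by every $f\ne e$.
\end{proof}

We now describe how to close up a piece of an orbit. For $n\ge2$ let
\[
\Delta_n=\{\,i\mapsto\pm i+2nk:k\in\Z\,\}\le D.
\]
This is the group generated by the reflections in $0$ and $n$. Let $\varphi_n:\Z\to[0,n]$ be the $\Delta_n$-invariant map that is the identity on $[0,n]$. Define $\kappa_{n,i}:\Sigma\to\Sigma$ to be the map that resets the label to $e\in F$ if $n$ divides $i$, and to be the identity otherwise. The \textbf{folding} of $x\in X$ is the sequence $p_n(x)$ given by
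\begin{equation}\label{eq:fold}
p_n(x)_i=\kappa_{n,i}\bigl(x_{\varphi_n(i)}\bigr).
\end{equation}

\begin{lemma}\label{lem:fold}
The sequence $p_n(x)$ belongs to $X$ and is fixed by $\Delta_n$. It depends only on the coordinates of $x$ in $[0,n]$, and it agrees with $x$ on $[1,n-1]$. In particular the periodic points are dense in $X$.
\end{lemma}

\begin{proof}
If $x$ comes from $w$ and $y$, consider the walk $w\circ\varphi_n$ with the same $y$. It turns at every multiple of $n$. At any other $i$, it turns if and only if $w$ turns at $\varphi_n(i)$. Hence the labels in (\ref{eq:fold}) are admissible, and $p_n(x)\in X$. The next three assertions are immediate from (\ref{eq:fold}). Finally, $t^{-r}p_{2r}(t^rx)$ is periodic and agrees with $x$ on $[1-r,r-1]$.
\end{proof}

\begin{lemma}\label{lem:transversal}
The set $T_n=\{v\in D:v(0),v(1)\in[0,n]\}$ has $2n$ elements and meets each coset $\Delta_nv$ exactly once. Moreover
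\begin{enumerate}
\item for each $r\ge0$, all but at most $4(r+1)$ elements of $T_n$ map $[-r,r]$ into $[1,n-1]$;
\item for each $d\in D\setminus\{e\}$ and all large $n$, at most four elements $v\in T_n$ satisfy $vdv^{-1}\in\Delta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $D$ acts simply transitively on ordered pairs of adjacent integers, and each $\Delta_n$-orbit of such pairs has exactly one member inside $[0,n]$. This proves the first sentence.

For (1), only $2(r+1)$ values of $v(0)$ are excluded, and each is taken by at most two elements of $D$.

For (2), a non-trivial translation by less than $2n$ has no conjugate in $\Delta_n$. If $d$ is the reflection with center $c\in\frac12\Z$, then $vdv^{-1}$ is the reflection with center $v(c)$, and $|v(c)-v(0)|=|c|$. When $n>|c|$, this reflection lies in $\Delta_n$ only if $v(c)\in\{0,n\}$. At most four elements of $D$ satisfy this condition.
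\end{proof}

\subsection{Algebraic prerequisites}
Let $\{\pm1\}^\Sigma$ be the group of all functions $\Sigma\to\{\pm1\}$, and set
\[
B=\bigoplus_{i\in\Z}\{\pm1\}^\Sigma,\qquad M=C(X,\F_3).
\]
Here $M$ is the additive group of locally constant functions from $X$ to $\F_3$. For $b=(b_i)\in B$ and $x\in X$ put
\[
b[x]=\prod_{i\in\Z}b_i(x_i)\in\{\pm1\}.
\]
The functions $x\mapsto b[x]$ separate the points of $X$. We let $B$ act on $M$ by $(b\cdot m)(x)=b[x]m(x)$.

The group $D\times F$ acts on $M$ by $(\lambda\cdot m)(x)=m(\lambda^{-1}x)$. It acts on $B$ by $(d\cdot b)_i=b_{d^{-1}(i)}$ for $d\in D$ and $(f\cdot b)_i=b_i\circ f^{-1}$ for $f\in F$. Since $(\lambda\cdot b)[x]=b[\lambda^{-1}x]$, these actions combine to an action on $M\rtimes B$.

\begin{definition}\label{def:G}
Define
\[
L=M\rtimes B,\qquad G=L\rtimes D,\qquad G_0=L\rtimes\la t\ra.
\]
Then $[G:G_0]=2$, the group $F$ acts on $G$, and $G\rtimes F=L\rtimes(D\times F)$.
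\end{definition}

For a finite set $I\subseteq\Z$, let $L(I)$ consist of the products $mb$ in which $m$ depends only on the coordinates in $I$ and $b_i=1$ for $i\notin I$. These are finite subgroups with union $L$, so $L$ is locally finite. For $d\in D$ we have $dL(I)d^{-1}=L(d(I))$.

\begin{lemma}\label{lem:basic}
The group $G$ is finitely generated, solvable and residually finite.
\end{lemma}

\begin{proof}
Solvability is clear. The group $B\rtimes D$ contains the lamplighter group $\{\pm1\}^\Sigma\wr\Z$ with index two, so it is finitely generated and residually finite.

Multiplication by the indicator function of $\{x:x_i=\sigma\}$ is the operator $(1-b)/2$ on $M$, for a suitable $b\in B$. Hence the constant function $1$ generates $M$ as a $B$-module, and $G$ is finitely generated.

It remains to separate a non-zero $m\in M$ from $e$. By Lemma \ref{lem:fold}, $m$ is non-zero at some periodic point. The $D$-orbit $P$ of this point is finite, and $m$ survives in the finite group $\F_3^P\rtimes\Aut(\F_3^P)$.
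\end{proof}

For a clopen set $U\subseteq X$ let $M_U$ be the subspace of functions that vanish outside $U$. The \textbf{support} of $\xi\in\widehat M$ is the set $\supp\xi$ of points $x$ such that $\xi|_{M_U}\ne0$ for every clopen neighborhood $U$ of $x$.

\begin{lemma}\label{lem:support}
Let $\xi\in\widehat M$.
\begin{enumerate}
\item If $m$ vanishes on $\supp\xi$, then $\xi(m)=0$. If $\supp\xi$ is finite, then
\[
\xi(m)=\sum_{x\in\supp\xi}a_xm(x)
\]
for unique coefficients $a_x\in\{\pm1\}$.
\item We have $\supp(b\xi)=\supp\xi$ for $b\in B$, and $\supp(\lambda\xi)=\lambda\supp\xi$ for $\lambda\in D\times F$.
\item If $b\in B$ fixes $\xi$, then $b[x]=1$ for all $x\in\supp\xi$.
\item If the orbit $B\xi$ is finite, then $\supp\xi$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The clopen set $\{m\ne0\}$ is compact and misses $\supp\xi$. So it is a finite disjoint union of clopen sets $U$ with $\xi|_{M_U}=0$, and $\xi(m)=0$. It follows that $\xi$ factors through restriction to its support, which gives the second statement.

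(2) This holds because $b\cdot M_U=M_U$ and $\lambda\cdot M_U=M_{\lambda U}$.

(3) If $b\xi=\xi$, then $\xi$ vanishes on $(b-1)M=M_U$, where $U=\{x:b[x]=-1\}$. So $U$ misses $\supp\xi$.

(4) Let $S$ be the stabilizer of $\xi$ in $B$. By (3), each $x\in\supp\xi$ defines a homomorphism $b\mapsto b[x]$ from the finite group $B/S$ to $\{\pm1\}$. Distinct points define distinct homomorphisms.
\end{proof}

\subsection{Approximation by folding}
Put $H_n=L\rtimes\Delta_n$. This is a subgroup of index $2n$ in $G$, and $T_n$ is a set of representatives for its right cosets.

\begin{lemma}\label{lem:theta}
There is a homomorphism $\theta_n:H_n\to L([0,n])$ that is the identity on $L([1,n-1])$.
\end{lemma}

\begin{proof}
For $m\in M$ let $\theta_n(m)=m\circ p_n$. For $b\in B$ define $\theta_n(b)\in B$ by
\[
\theta_n(b)_j=\prod_{i\,:\,\varphi_n(i)=j}b_i\circ\kappa_{n,i},
\]
where an empty product is $1$. Both maps are homomorphisms into $L([0,n])$. By (\ref{eq:fold}) we have $\theta_n(b)[x]=b[p_n(x)]$, and hence $\theta_n(b\cdot m)=\theta_n(b)\cdot\theta_n(m)$. So the two maps define a homomorphism on $L$, and it fixes $L([1,n-1])$ pointwise.

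For $d\in\Delta_n$ we have $\varphi_n\circ d=\varphi_n$ and $\kappa_{n,d(i)}=\kappa_{n,i}$. Thus $\theta_n(dgd^{-1})=\theta_n(g)$ for all $g\in L$. We may therefore extend $\theta_n$ to $H_n$ by sending $\Delta_n$ to $e$.
\end{proof}

Let $g\in G$ and $v\in T_n$. We say that $v$ is \textbf{good for} $g$ if either
\begin{itemize}
\item $g\in L$ and $\theta_n(vgv^{-1})=vgv^{-1}$, or
\item $g\notin L$ and $vgv^{-1}\notin H_n$.
\end{itemize}
By Lemmas \ref{lem:transversal} and \ref{lem:theta}, for every $g\in G$ we have
\begin{equation}\label{eq:good}
\lim_{n\to\infty}\frac{|\{v\in T_n:v\text{ is good for }g\}|}{|T_n|}=1.
\end{equation}

\begin{proposition}\label{prop:free}
Every trace on $G$ that vanishes outside $L$ is approximable. Every IRS of $G$ that is almost surely contained in $L$ is co-sofic.
\end{proposition}

\begin{proof}
Let $\tau$ be such a trace, and let $\psi_n=\tau\circ\theta_n$ on $H_n$. This trace factors through a finite group, so it is a convex combination of normalized traces of finite dimensional representations of $H_n$. Extend $\psi_n$ by zero to $G$. Inducing those representations to $G$ shows that
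\[
\tau_n(g)=\frac1{|T_n|}\sum_{v\in T_n}\psi_n(vgv^{-1})
\]
is an approximable trace on $G$. If $v$ is good for $g$, then the corresponding summand equals $\tau(g)$. So $\tau_n\to\tau$ pointwise by (\ref{eq:good}).

Now let $K\le L$ be a random subgroup whose law is invariant under $G$. The subgroup $\theta_n^{-1}(K)$ has finite index in $G$. Its law is invariant under $H_n$, because
\[
h\,\theta_n^{-1}(K)\,h^{-1}=\theta_n^{-1}\bigl(\theta_n(h)K\theta_n(h)^{-1}\bigr)\quad\text{for }h\in H_n.
\]
Choose $v\in T_n$ uniformly and independently of $K$, and put
\[
K_n=v^{-1}\,\theta_n^{-1}(vKv^{-1})\,v.
\]
For each value of $v$, the subgroup $vKv^{-1}$ has the same law as $K$. So $K_n$ has the same law as $v^{-1}\theta_n^{-1}(K)v$. This law is $G$-invariant, since $T_n$ is a transversal for $H_n$.

If $v$ is good for $g$, then $g\in K_n$ if and only if $g\in K$. By (\ref{eq:good}), the probability that $K_n$ and $K$ disagree on a given finite subset of $G$ tends to zero. Hence the law of $K_n$ converges to the law of $K$.
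\end{proof}

\subsection{The periodic case}
We next show that the characters and the ergodic IRSs not covered by Proposition \ref{prop:free} live on virtually cyclic quotients or on subgroups of finite index.

\begin{lemma}\label{lem:translation}
Let $G$ act on a standard probability space, preserving the measure $\nu$. If some $g\in G\setminus L$ has $\nu(\Fix(g))>0$, then $\nu(\Fix(ht^k))>0$ for some $h\in L$ and some $k\ne0$.
\end{lemma}

\begin{proof}
If the image of $g$ in $D$ is a translation, there is nothing to prove. Otherwise the elements $g_j=t^jgt^{-j}$, $j\in\Z$, map to distinct reflections. Their fixed sets all have the same positive measure, so $\nu(\Fix(g_i)\cap\Fix(g_j))>0$ for some $i\ne j$. The product $g_ig_j$ has the required form.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let $\tau$ be a character of $G$ with $\tau(g)\ne0$ for some $g\notin L$. Then $L\cap\ker\tau$ has finite index in $L$.
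\end{proposition}

\begin{proof}
We treat the two layers of $L$ in turn.

\medskip

\noindent\emph{Step 1.} We claim that $M_0=M\cap\ker\tau$ has finite index in $M$. Let $\nu$ be the spectral measure of $\tau$ on $\widehat M$. The group $M$ acts trivially on $\widehat M$. So by Lemmas \ref{lem:spectral} and \ref{lem:translation} there is an element $\gamma=bt^k$, with $b\in B$ and $k\ne0$, such that
\[
q:=\nu(\Fix(\gamma))>0.
\]
Let $C=\{a\,(t^k\cdot a)^{-1}:a\in B\}$. This is a subgroup of finite index in $B$, namely the kernel of the map $B\to\bigoplus_{\Z/k\Z}\{\pm1\}^\Sigma$ that multiplies the entries in each residue class. Since $a\gamma a^{-1}=a(t^k\cdot a)^{-1}\gamma$, we have $\nu(\Fix(c\gamma))=q$ for every $c\in C$. Put $E=\bigcup_{c\in C}\Fix(c\gamma)$.

Write $C$ as an increasing union of finite subgroups $C_j$. For a given $\xi$, the proportion of $c\in C_j$ that carry $\gamma\xi$ to $\xi$ is either $0$ or $1/|C_j\xi|$. Therefore
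\[
q=\frac1{|C_j|}\sum_{c\in C_j}\nu(\Fix(c\gamma))\le\int_E\frac{d\nu(\xi)}{|C_j\xi|}.
\]
Letting $j\to\infty$, we see that the set $E'$ of those $\xi\in E$ with $C\xi$ finite has measure at least $q$.

Let $\xi\in E'$. Then $B\xi$ is finite, so $\supp\xi$ is finite by Lemma \ref{lem:support}(4). This support is $t^k$-invariant by Lemma \ref{lem:support}(2), so it consists of periodic points. The space $X$ has only countably many periodic points, and hence $E'$ is countable by Lemma \ref{lem:support}(1). Thus $\nu$ has an atom. By Lemma \ref{lem:spectral}, $M_0$ is the annihilator of finitely many homomorphisms $M\to\F_3$, which proves the claim.

\medskip

\noindent\emph{Step 2.} Regard $\tau$ as a character of $G/M_0$. Let $B_0$ be the subgroup of $B$ that acts trivially on the finite group $M/M_0$. It is $D$-invariant and has finite index in $B$. It embeds in $G/M_0$ as an abelian normal subgroup that is centralized by $L/M_0$.

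Let $\nu'$ be the spectral measure of $\tau$ on $\widehat{B_0}$. By Lemmas \ref{lem:spectral} and \ref{lem:translation} we have $\nu'(\Fix(t^l))>0$ for some $l\ne0$. The group $B$ is a finitely generated module over the Noetherian ring $\F_2[t^{\pm1}]$, and so its submodule $B_0$ is finitely generated too. Hence $B_0/(t^l-1)B_0$ is finite, and so is its dual $\Fix(t^l)$. Thus $\nu'$ has an atom, and Lemma \ref{lem:spectral} shows that $B_0\cap\ker\tau$ has finite index in $B_0$.

So $\ker\tau$ contains finite index subgroups of both $M$ and $B$, and the proposition follows.
\end{proof}

\begin{proposition}\label{prop:irs}
An ergodic IRS of $G$ is either almost surely contained in $L$ or almost surely of finite index in $G$.
\end{proposition}

\begin{proof}
Let $K$ be a random subgroup with ergodic law $\mu$, and suppose that the first alternative fails. By ergodicity $K\not\subseteq L$ almost surely. Since $G$ is countable, $\tau_\mu(g)>0$ for some $g\notin L$.

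Write $\tau_\mu=\int\tau\,d\eta(\tau)$, where $\eta$ is a probability measure on the characters. Then $\tau(g)\ne0$ on a set of positive $\eta$-measure. For each such $\tau$, Proposition \ref{prop:periodic} shows that $L_0=L\cap\ker\tau$ has finite index in $L$. The quotient $G/L_0$ is then virtually cyclic, hence finitely presented. As $G$ is finitely generated, $L_0$ is the normal closure of a finite set. So only countably many subgroups $L_0$ arise, and we may fix one for which
\[
q:=\eta(\{\tau:L_0\subseteq\ker\tau\})>0.
\]

Write $L_0$ as an increasing union of finite subgroups $E_j$. The average of any trace over $E_j$ is the trace of a projection, so it is non-negative. It equals $1$ if the trace has $L_0$ in its kernel. Hence
\[
q\le\frac1{|E_j|}\sum_{h\in E_j}\tau_\mu(h)=\int\frac{d\mu(K)}{[E_j:E_j\cap K]}.
\]
The indices on the right increase to $[L_0:L_0\cap K]$. So $L\cap K$ has finite index in $L$ with positive probability, and therefore almost surely.

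Finally consider the image of $K$ in $D$, which is almost surely non-trivial. A non-trivial subgroup of $D$ has either order two or finite index. There are countably many subgroups of order two. Each has infinitely many conjugates, and so each occurs with probability zero. Thus the image of $K$ has finite index in $D$, and $K$ has finite index in $G$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $F$ be a non-trivial finite group. There is a finitely generated, residually finite, solvable group $G$, with a subgroup $G_0$ of index two and an action of $F$ by automorphisms, such that
\begin{enumerate}
\item $G$ is HS-stable and permutation stable,
\item $G_0$ is neither HS-stable nor permutation stable,
\item $G\rtimes F$ is neither HS-stable nor permutation stable.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the groups of Definition \ref{def:G}. By Lemma \ref{lem:basic}, $G$ has the stated algebraic properties, and all three groups are finitely generated and amenable.

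\medskip

(1) Let $\tau$ be a character of $G$. If it vanishes outside $L$, then it is approximable by Proposition \ref{prop:free}. If not, then by Proposition \ref{prop:periodic} it factors through a virtually cyclic group, and again it is approximable. So $G$ is HS-stable by Theorem \ref{thm:HS}. Every ergodic IRS of $G$ is co-sofic by Propositions \ref{prop:free} and \ref{prop:irs}. So $G$ is permutation stable by Theorem \ref{thm:BLT}.

\medskip

(2) We apply Proposition \ref{prop:obstruction} with $W=B\rtimes\la t\ra$. Define $u:\Z/4\Z\to\{\pm1\}$ by $u(0)=u(1)=1$ and $u(2)=u(3)=-1$, so that $u(c+2)=-u(c)$. Let $\gamma\in B$ be the element whose only non-trivial entries are
\[
\gamma_0(c,a,\ell)=u(c+1),\qquad\gamma_1(c,a,\ell)=u(c).
\]
If $x\in X$ comes from the walk $w$, then
\begin{equation}\label{eq:step}
\gamma[x]=u(w(0)+1)\,u(w(1))=w(1)-w(0).
\end{equation}

Let $X^+$ be the set of points of $X$ all of whose steps are $+1$. It is non-empty, closed and $t$-invariant. So restriction makes $C(X^+,\F_3)$ a non-zero quotient $W$-module of $M$. By (\ref{eq:step}) the element $\gamma$ acts trivially on it. This is condition (i).

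Let $O\subseteq\widehat M\setminus\{0\}$ be a finite $W$-orbit, and let $\xi\in O$. By Lemma \ref{lem:support}, the support of $\xi$ is finite and non-empty. It is invariant under a non-trivial power of $t$, so it contains a periodic point $x$. Choose $k\ge1$ such that $t^k$ fixes $x$ and every point of $O$.

Pick $j$ uniformly from $[0,k-1]$, and independently pick $b$ uniformly from the finite image of $B$ in the symmetric group of $O$. Then $bt^j\xi$ is uniformly distributed on $O$, and its support contains $t^jx$. By Lemma \ref{lem:support}(3), it can be fixed by $\gamma$ only if $\gamma[t^jx]=1$. By (\ref{eq:step}) and Lemma \ref{lem:drift}, this happens for exactly half of the values of $j$. This is condition (ii).

\medskip

(3) Now take $W=B\rtimes(D\times F)$, and let $\gamma$ be any element of $F\setminus\{e\}$. Let $X^*$ be the set of points of $X$ whose labels are all $*$. It is closed and invariant under $D\times F$, and it contains $X^+$. The group $F$ fixes $X^*$ pointwise. So the quotient module $C(X^*,\F_3)$ gives condition (i).

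A finite $W$-orbit in $\widehat M\setminus\{0\}$ is a disjoint union of $B$-orbits. It is therefore enough to show that $\gamma$ fixes at most half of the points of each of these orbits $B\xi$. As in (2), the support of $\xi$ is finite and contains a periodic point $x$. By Lemma \ref{lem:drift} we have $\gamma x\ne x$. Choose $b\in B$ with $b[x]\ne b[\gamma x]$.

Let $\xi'\in B\xi$, and write $\xi'(m)=\sum_za_zm(z)$ as in Lemma \ref{lem:support}(1), with $a_z=0$ off the support. Note that $a_x\ne0$. If $\gamma\xi'=\xi'$, then $a_{\gamma x}=a_x$. The coefficients of $b\xi'$ at $x$ and $\gamma x$ are then $b[x]a_x$ and $b[\gamma x]a_x$. These are different, so $\gamma$ does not fix $b\xi'$. Thus $b$ maps the fixed points of $\gamma$ in $B\xi$ injectively to points of $B\xi$ that are not fixed. This is condition (ii).
\end{proof}

Flexible HS-stability is the variant in which the true representations may act on spaces of dimension $(1+o(1))k_n$. For amenable groups it is equivalent to HS-stability \cite[Section 6]{ES}. Taking $F=\Z/2\Z$ we obtain

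\begin{corollary}\label{cor:flex}
Flexible HS-stability passes neither to subgroups nor to overgroups of index two.
\end{corollary}

\begin{corollary}\label{cor:kernel}
There is a finitely generated HS-stable group $G$ and a semidirect product $\Z/3\Z\rtimes G$ that is not HS-stable.
\end{corollary}

\begin{proof}
Take $G_0<G$ from Theorem \ref{thm:main}. Let $G$ act on $Z=\Z/3\Z$ so that $G_0$ acts trivially and all other elements act by inversion. By Theorem \ref{thm:HS} there is a trace $\tau$ on $G_0$ that is not approximable. Let $\omega:Z\to\C^\times$ be a non-trivial homomorphism. Then $\omega\otimes\tau$ is a trace on the subgroup $Z\times G_0$, which has index two in $Z\rtimes G$. Average it with its conjugate by an element of $G\setminus G_0$ and extend by zero. The result is a trace $\widetilde\tau$ on $Z\rtimes G$.

The projection $P=\frac13\sum_{z\in Z}\overline{\omega(z)}z$ in the group algebra commutes with $G_0$. Since $\overline\omega\ne\omega$, we have $\widetilde\tau(Pg)=\frac12\tau(g)$ for $g\in G_0$. Suppose that $\tr\circ\pi_n\to\widetilde\tau$ for some finite dimensional representations $\pi_n$. Then the representations of $G_0$ on the ranges of $\pi_n(P)$ have normalized traces converging to $\tau$, a contradiction. So $\widetilde\tau$ is not approximable.
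\end{proof}

\begin{remark}
Fix $F$ and let $Y$ vary. Each of the resulting groups $G$ is a quotient of the finitely generated group $C(\Sigma^\Z,\F_3)\rtimes(B\rtimes D)$. The kernel determines $X$, and $X$ determines $Y$. There are continuum many Sturmian subshifts, and each isomorphism type arises from only countably many kernels. So Theorem \ref{thm:main} holds for continuum many pairwise non-isomorphic groups $G$.
\end{remark}

\section{Dense periodic measures and finite index subgroups}\label{sec:dpm}

To answer Question \ref{q:LV} for a single automorphism, we use arithmetic to rule out even periods. Removing periodic points by localizing a ring is the principle behind the $S$-integer systems of \cite{CEW}, and Eckhardt used a restriction on periods to obstruct HS-stability in \cite{E}.

\begin{theorem}\label{thm:dpm}
There is a countable abelian group $A$ with an automorphism $\alpha$ such that $\widehat\alpha$ has dense periodic measures and $\widehat\alpha^2$ does not. Consequently the metabelian group $A\rtimes_\alpha\Z$ is HS-stable and its subgroup $A\rtimes_\alpha 2\Z$ is not.
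\end{theorem}

\begin{proof}
Let $R=\F_3[s^{\pm1}]$, and let $S\subseteq R$ be the multiplicative set generated by the polynomials $s^k+1$ for $k\ge1$. Put $A=S^{-1}R$, and let $\alpha$ be multiplication by $s$.

We first show that $\widehat\alpha$ has dense periodic measures. Let $\nu$ be an invariant probability measure on $\widehat A$. Any finite subset of $A$ lies in $f^{-1}R$ for some $f\in S$. So it is enough to find, for each $f\in S$, finitely supported invariant measures whose Fourier coefficients converge to those of $\nu$ on $f^{-1}R$.

The basis $(f^{-1}s^i)_{i\in\Z}$ identifies the dual of $f^{-1}R$ with the full shift $\F_3^\Z$. Let $\overline\nu$ be the image of $\nu$ in this shift. Take a $\overline\nu$-random sequence, repeat its block on $[0,n-1]$ periodically, and apply a uniformly random one of the $n$ shifts. This gives invariant measures $\overline\nu_n$, carried by the points fixed by the $n$th power of the shift, with $\overline\nu_n\to\overline\nu$.

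Now let $n$ be odd. The roots of $s^n-1$ in $\overline{\F}_3$ have odd order, so $-1$ is not a power of any of them. Thus every element of $S$ is invertible modulo $s^n-1$, and the natural map
\[
f^{-1}R/(s^n-1)f^{-1}R\longrightarrow A/(s^n-1)A
\]
is an isomorphism. Dually, restriction is an equivariant bijection from $\Fix(\widehat\alpha^n)$ onto the points fixed by the $n$th power of the shift. So for odd $n$ the measure $\overline\nu_n$ lifts to a finitely supported invariant measure on $\widehat A$, as required.

We turn to $\widehat\alpha^2$. Since $s^k+1$ is a unit of $A$, we have $(s^{2k}-1)A=(s^k-1)A$ for all $k\ge1$. Hence every periodic point of $\widehat\alpha$ has odd least period, and every finite $\widehat\alpha^2$-orbit is an $\widehat\alpha$-orbit. It follows that every limit of finitely supported $\widehat\alpha^2$-invariant measures is $\widehat\alpha$-invariant.

On the other hand, the restriction map $\widehat A\to\widehat R=\F_3^\Z$ is onto. Its fiber over the sequence $\dots0101\dots$ is non-empty, compact and $\widehat\alpha^2$-invariant, so it carries an $\widehat\alpha^2$-invariant probability measure. The fiber is disjoint from its image under $\widehat\alpha$, so this measure is not $\widehat\alpha$-invariant. Thus $\widehat\alpha^2$ does not have dense periodic measures.

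The last assertion of the theorem follows from \cite[Corollary 5.19]{ES}, quoted in the introduction.
\end{proof}

The group $A\rtimes_\alpha\Z$ is not finitely generated. This cannot be avoided in Theorem \ref{thm:dpm}, because Yaari proved that all finitely generated groups of the form $A\rtimes\Z$ with $A$ abelian are HS-stable \cite{Yaari}.

The groups of Theorem \ref{thm:main} are not finitely presented. Indeed $G_0$ maps onto a lamplighter group, whereas every metabelian quotient of a finitely presented solvable group is finitely presented \cite{BS}. This leaves the following.

\begin{question}
Is HS-stability a commensurability invariant among finitely presented groups?
\end{question}

\end{document}
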